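\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{fact}{Numerical fact}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Density estimates via pair correlations]
{Density estimates of 1-avoiding sets via pair correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrus and Matolcsi proved that a measurable planar set without unit
distances has upper density at most $0.25442$. We show that triple
correlations are not needed for this: all their constraints follow in a few
lines from the inequality $k(k-1)\geq0$ for integers $k$. Their final computer
verification is quoted, not simplified. Independently of that computation,
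we prove the weaker bound $0.2646$ by an argument that can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

How much of the plane can a measurable set occupy if it is {\em 1-avoiding},
that is, if no two of its points are a unit apart? Write $m_1(\R^2)$ for the
supremum of the upper densities of such sets. A construction of Croft
\cite{Cr} gives $m_1(\R^2)\geq0.22936$. From above, Sz\'ekely \cite{Sz}
obtained $12/43\approx0.279$ by elementary means. Fourier analysis and
numerical linear programming lowered this to $0.2684$ in the work of Oliveira
Filho and Vallentin \cite{OV}, and to $0.2588$ in that of Keleti, Matolcsi,
Oliveira Filho and Ruzsa \cite{KMOR}. Bellitto, P\^echer and S\'edillot
\cite{BPS} reached $0.2565$ with a graph on 607 vertices. The next step, due
to Ambrus and Matolcsi \cite{AM}, is the subject of this note.

\begin{theorem}[\cite{AM}]\label{thm1}
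$m_1(\R^2)\leq0.25442$.
\end{theorem}

Stronger results are now known. Ambrus, Csisz\'arik, Matolcsi, Varga and
Zs\'amboki \cite{ACMVZ} proved $m_1(\R^2)\leq0.2470$. The bounds $\leq1/4$
and $<1/4$ also follow from the combinatorial results of \cite{MRVZ} and
\cite{DV}, respectively. All three rely on much larger computer certificates
than \cite{AM}.

\medskip

The proof in \cite{AM} derives two families of constraints, one from
independence numbers of graphs and one from upper and lower bounds on triple
correlations. It then combines fifteen of them into a function of one
variable, whose nonnegativity is checked by computer. We replace the
derivation of the constraints by two short counting arguments about pairs of
points (Lemmas~\ref{lemT} and~\ref{lemQ}).

{\em This is only a partial simplification.} We have not found a smaller
certificate for the constant $0.25442$. For the last step we use the weights
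and the computation of \cite{AM}, which we have not repeated. What we can
prove without that computation falls short of Theorem~\ref{thm1}.

\begin{theorem}\label{thm2}
$m_1(\R^2)\leq0.2646$.
\end{theorem}

The proof of Theorem~\ref{thm2} is complete, and its numerical part is a
ten-line table read off from standard values of Bessel functions. The bound
improves on those of \cite{Sz} and \cite{OV}. It rests on a sharp inequality
for the Fourier spectrum of the set (Lemma~\ref{lemS}), which we have not
seen in the literature.

\section{Counting constraints}\label{sec2}

We first recall the setting of \cite{OV,KMOR}. It suffices to treat periodic
sets. Indeed, suppose that a 1-avoiding set has upper density greater than
$d$. By averaging, for every $R$ it fills more than the fraction $d$ of some
axis-parallel square of side $R$. Repeating this piece along the lattice
$(R+2)\Z^2$ gives a periodic 1-avoiding set of density greater than
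$dR^2/(R+2)^2$.

Let, then, $A$ be a measurable, periodic, 1-avoiding set of density
$\delta>0$. Identify the plane with $\mathbb C$. Choose $z$ uniformly from a
period cell and, independently, $\omega$ uniformly from the unit circle. Put
\[
X(x)=\mathbf 1_A(z+\omega x).
\]
Then $\E X(x)=\delta$, and $\E X(x)X(y)$ depends only on $|x-y|$. We define
the {\em pair correlation function} $p$ by
\[
\E X(x)X(y)=\delta\,p(|x-y|).
\]
It is continuous, and $p(1)=0$ because $A$ is 1-avoiding.

Our first constraint is the classical pentagonal inequality \cite{DL}. It is
the only case of the subgraph constraints of \cite{DOV} that is used in
\cite{AM}.

\begin{lemma}\label{lemT}
For any four points $o,a,b,c$,
\begin{equation}\tag{T}\label{T}
\begin{split}
&p(|o-a|)+p(|o-b|)+p(|o-c|)\\
&\qquad-p(|a-b|)-p(|b-c|)-p(|c-a|)\leq1.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The number $k=X(a)+X(b)+X(c)-X(o)$ is an integer. Since $X^2=X$,
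\begin{align*}
0\leq\tfrac12k(k-1)={}&X(o)+X(a)X(b)+X(b)X(c)+X(c)X(a)\\
&-X(o)\bigl(X(a)+X(b)+X(c)\bigr).
\end{align*}
Take expectations and divide by $\delta$.
\end{proof}

The second constraint takes the place of the triple correlations. It is
Sz\'ekely's inclusion-exclusion inequality \cite{Sz} for six points, improved
by the remark that two further points of $A$ can exclude all six at once.

\begin{lemma}\label{lemQ}
Let $u_1,u_2,u_3$ be unit vectors and $s=u_1+u_2+u_3$. Then
\begin{equation}\tag{Q}\label{Q}
2\sum_{i<j}p(|u_i-u_j|)+\sum_ip(|s-2u_i|)-p(|s|)\geq6-\frac1\delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $k=\sum_i\bigl(X(u_i)+X(s-u_i)\bigr)$. Each of these six points is at
distance 1 from $0$ or from $s$. Hence $X(0)=X(s)=1$ forces $k=0$, and so
\[
X(0)X(s)\leq\tfrac12(k-1)(k-2)=1-k+\binom k2
\]
always holds. Here $\binom k2$ is the sum of $X(x)X(y)$ over the fifteen pairs
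formed by the six points. The six pairs $\{u_i,s-u_j\}$ with $i\neq j$ are at
distance 1 and contribute nothing. Among the other nine, each distance
$|u_i-u_j|$ occurs twice and each distance $|s-2u_i|$ occurs once. Take
expectations and divide by $\delta$.
\end{proof}

We shall use \eqref{Q} with
\begin{equation}\label{u}
u_1=e^{i\pi/6},\qquad u_2=e^{-i\pi/6},\qquad u_3=e^{i\theta}.
\end{equation}
Then $p(|u_1-u_2|)=0$, and \eqref{Q} becomes exactly the constraint (CT) of
\cite{AM}.

\section{Fourier analysis}\label{sec3}

Expand $\mathbf 1_A$ into its Fourier series $\sum_\xi c_\xi e^{i\xi\cdot x}$.
Let $\kappa$ be the measure on $[0,\infty)$ that receives the mass
$|c_\xi|^2/\delta$ at the point $|\xi|$, for every $\xi$. Parseval's identity,
averaged over $\omega$, gives
\begin{equation}\label{p}
p(r)=\int J_0(rt)\,d\kappa(t),
\end{equation}
where $J_n$ is the Bessel function of the first kind. From $p(0)=1$,
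$c_0=\delta$ and $p(1)=0$ we get
\begin{equation}\label{basic}
\int d\kappa=1,\qquad\kappa(\{0\})=\delta,\qquad\int J_0\,d\kappa=0.
\end{equation}
In particular, every bounded continuous function $W\geq0$ satisfies
\begin{equation}\label{wit}
\delta\,W(0)\leq\int W\,d\kappa.
\end{equation}

For a triangle $\Delta$ with vertices $a,b,c$, and for an angle $\theta$ with
the vectors \eqref{u}, define
\begin{align*}
T_\Delta(t)={}&J_0(t|a|)+J_0(t|b|)+J_0(t|c|)\\
&-J_0(t|a-b|)-J_0(t|b-c|)-J_0(t|c-a|),\\
Q_\theta(t)={}&2J_0(t|u_1-u_3|)+2J_0(t|u_2-u_3|)
 +\sum_iJ_0(t|s-2u_i|)-J_0(t|s|).
\end{align*}
By \eqref{p}, the two lemmas say that
\begin{equation}\label{TQ}
\int T_\Delta\,d\kappa\leq1,\qquad\int Q_\theta\,d\kappa\geq6-\frac1\delta.
\end{equation}

This is all that Theorem~\ref{thm1} requires. For Theorem~\ref{thm2} we
average the constraints instead of selecting finitely many of them. We use
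Neumann's addition formula \cite[\S11.2]{Wa}: if the vectors $x$ and $y$
enclose the angle $\varphi$, then
\begin{equation}\label{add}
J_0(|x-y|)=J_0(|x|)J_0(|y|)+2\sum_{n\geq1}J_n(|x|)J_n(|y|)\cos n\varphi.
\end{equation}

\begin{lemma}\label{lemP}
$\displaystyle\int J_0(t)^2\,d\kappa(t)\geq1-\frac1{6\delta}$.
\end{lemma}

\begin{proof}
By \eqref{add}, the mean of $J_0(t|v\pm u_3|)$ over $\theta\in[0,2\pi]$ is
$J_0(t|v|)J_0(t)$. The two terms of $Q_\theta$ with $v=u_1+u_2$ therefore
cancel in the mean. The other terms have $|v|=1$, and their coefficients add
up to 6. So the mean of $Q_\theta(t)$ is $6J_0(t)^2$, and the claim follows
from \eqref{TQ}.
\end{proof}

Next we apply \eqref{T} to a triangle of circumradius $1/2$ and its
orthocentre. This is the configuration of Johnson's circle theorem \cite{Jo}.

\begin{lemma}\label{lemS}
$\displaystyle\int J_1(t/2)^2\,d\kappa(t)\leq\frac2{\pi^2}$.
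\end{lemma}

\begin{proof}
For $0\leq\varphi\leq\pi$ set
\[
D(\varphi)=1-p\bigl(\sin\tfrac\varphi2\bigr)+p\bigl(\cos\tfrac\varphi2\bigr).
\]
Given $\varphi,\psi\geq0$ with $\varphi+\psi\leq\pi$, let
\[
a=\tfrac12e^{i\varphi},\qquad b=-\tfrac12,\qquad c=\tfrac12e^{-i\psi},
\qquad o=a+b+c.
\]
The distances from $o$ to $c,a,b$ are $\sin\frac\varphi2$, $\sin\frac\psi2$
and $\cos\frac{\varphi+\psi}2$. The distances $|a-b|$, $|b-c|$, $|c-a|$ are
$\cos\frac\varphi2$, $\cos\frac\psi2$ and $\sin\frac{\varphi+\psi}2$. Thus
\eqref{T} reads
\[
D(\varphi+\psi)\leq D(\varphi)+D(\psi).
\]
Put $I(x)=\int_0^xD$. Then
\[
2I(x)=\int_0^x\bigl(D(\varphi)+D(x-\varphi)\bigr)\,d\varphi\geq xD(x)=xI'(x),
\]
so $I(x)/x^2$ is nonincreasing on $(0,\pi]$. Since
$D(\varphi)+D(\pi-\varphi)=2$, we have $I(\pi)=\pi$. Hence $I(x)\geq x^2/\pi$,
and integration by parts gives
\[
\int_0^\pi D(\varphi)\cos\varphi\,d\varphi
=-\pi+\int_0^\pi I(x)\sin x\,dx\geq-\pi+\frac{\pi^2-4}\pi=-\frac4\pi.
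\]
On the other hand, \eqref{add} with $|x|=|y|=t/2$ shows that
\[
\int_0^\pi J_0\bigl(t\sin\tfrac\varphi2\bigr)\cos\varphi\,d\varphi
=\pi J_1(t/2)^2
=-\int_0^\pi J_0\bigl(t\cos\tfrac\varphi2\bigr)\cos\varphi\,d\varphi.
\]
By \eqref{p}, therefore,
$\int_0^\pi D(\varphi)\cos\varphi\,d\varphi=-2\pi\int J_1(t/2)^2\,d\kappa(t)$.
\end{proof}

The constant cannot be improved. If $A$ consists of open discs of diameter 1
at mutual distances at least 1, then $D(\varphi)=2\varphi/\pi$, and equality
holds throughout.

\section{Numerical bounds}\label{sec4}

We start with the bound that needs no computer.

\begin{proposition}\label{propV}
For every $t\geq0$,
\[
V(t):=\tfrac15+\tfrac{11}{10}J_1(t/2)^2+J_0(t)-J_0(t)^2\geq0.
\]
\end{proposition}

\begin{proof}
If $J_0(t)\geq-0.17$, then $J_0(t)-J_0(t)^2\geq-0.1989$ and there is nothing
to prove. The local minima of $J_0$ increase \cite[\S15.31]{Wa}. The first
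four are $-0.40276$, $-0.24970$, $-0.19647$ and $-0.16718$, attained near
$3.83$, $10.17$, $16.47$ and $22.76$. All values quoted here are taken from
\cite[Tables 9.1 and 9.5]{AS}. Since $J_0>-0.16$ at the six points $2.6$,
$5.2$, $9.2$, $11.2$, $15.8$ and $17.2$, only the intervals of
Table~\ref{tab1} remain.

On each of them, the minimum of $J_0$ is attained at an endpoint or at one of
the points just listed. The function $|J_1|$ is unimodal between consecutive
zeros, and $J_1(t/2)$ does not vanish on these intervals. So the minimum of
$|J_1(t/2)|$ is attained at an endpoint. This gives the bounds
$J_0(t)\geq-\alpha$ and $|J_1(t/2)|\geq\beta$ in the table. In every row
$\alpha+\alpha^2<\frac15+\frac{11}{10}\beta^2$, whence $V>0$ there.
\end{proof}

\begin{table}[h]
\begin{tabular}{c|cc|cc}
\hline
interval&$\alpha$&$\beta$&$\alpha+\alpha^2\leq$
 &$\frac15+\frac{11}{10}\beta^2\geq$\\
\hline
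$[2.6,\,3.4]$  &0.3643&0.5220&0.4971&0.4997\\
$[3.4,\,4.0]$  &0.4028&0.5767&0.5651&0.5658\\
$[4.0,\,4.2]$  &0.3972&0.5682&0.5550&0.5551\\
$[4.2,\,4.6]$  &0.3766&0.5398&0.5185&0.5205\\
$[4.6,\,5.2]$  &0.2962&0.4708&0.3840&0.4438\\
$[9.2,\,9.6]$  &0.2090&0.2565&0.2527&0.2723\\
$[9.6,\,9.8]$  &0.2323&0.2984&0.2863&0.2979\\
$[9.8,\,10.0]$ &0.2460&0.3146&0.3066&0.3088\\
$[10.0,\,11.2]$&0.2498&0.3275&0.3123&0.3179\\
$[15.8,\,17.2]$&0.1965&0.2191&0.2352&0.2528\\
\hline
\end{tabular}
\medskip
\caption{Verification of Proposition~\ref{propV}.}\label{tab1}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Apply \eqref{wit} to $V$, noting that $V(0)=1/5$. By \eqref{basic} and
Lemmas~\ref{lemP} and~\ref{lemS},
\[
\frac\delta5\leq\frac15+\frac{11}{5\pi^2}-1+\frac1{6\delta}.
\]
The left side increases with $\delta$ and the right side decreases. At
$\delta=0.2646$ the left side is $0.05292$, while the right side is less than
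$0.0528$. Hence $\delta<0.2646$.
\end{proof}

We turn to the full bound. The Appendix reproduces from \cite{AM} ten
triangles $\Delta$, five angles $\theta$, and positive weights
$v_0,v_1,w_\Delta,w_\theta$. Set
\[
W(t)=v_0+v_1J_0(t)+\sum_\Delta w_\Delta T_\Delta(t)
 -\sum_\theta w_\theta Q_\theta(t).
\]
The following statement is the computer-assisted step that we take on trust.

\begin{fact}[{\cite[Section 5]{AM}}]
$W(t)\geq0$ for all $t\geq0$.
\end{fact}

A remark on normalization is needed. The general formula for the witness
function in \cite{AM} retains, within (CT), the terms belonging to the
distances 0 and 1. The weights tabulated there correspond to the form used
here, in which these terms have been replaced by their known values. It is
this form that gives $W(0)\geq1$ and reproduces the quadratic equation stated
in \cite{AM}.

\begin{proof}[Proof of Theorem~\ref{thm1}, given the numerical fact]
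Since $T_\Delta(0)=0$ and $Q_\theta(0)=6$, we have
$W(0)=v_0+v_1-6\sum w_\theta=1.0016\ldots>1$. By \eqref{wit}, \eqref{basic}
and \eqref{TQ},
\[
\delta\leq v_0+\sum_\Delta w_\Delta
 -\Bigl(6-\frac1\delta\Bigr)\sum_\theta w_\theta
\leq-7.188702+\frac{1.893646}\delta.
\]
This inequality fails for every $\delta\geq0.25442$.
\end{proof}

\section{Appendix: Numerical values}

All data in this section are due to Ambrus and Matolcsi \cite{AM}. The first
two weights are $v_0=1.4024971970$ and $v_1=10.9609841893$. The triangle
$\Delta$ has vertices $(x_1,0)$, $(x_2,y)$ and $(x_2,-y)$.

\begin{table}[h]
\begin{tabular}{rrr|r}
\hline
$x_1$&$x_2$&$y$&$w_\Delta$\\
\hline
$-0.123996$&$1.946331$ &$0.501521$&$0.1938457698$\\
$-0.157711$&$0.542869$ &$0.499760$&$0.2751221022$\\
$0.553873$ &$-0.276937$&$0.479669$&$0.5079791712$\\
$-0.424898$&$0.382590$ &$0.490199$&$0.3069034307$\\
$2.706370$ &$1.842120$ &$0.506318$&$0.3404898985$\\
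$-0.955984$&$0.026128$ &$0.112481$&$0.3361763782$\\
$-0.767499$&$0.143459$ &$0.340280$&$0.1961680281$\\
$0.476394$ &$-0.337821$&$0.486967$&$0.0133266364$\\
$0.668340$ &$-0.199610$&$0.428893$&$0.5532445066$\\
$-0.177622$&$0.519323$ &$0.499597$&$0.0474157478$\\
\hline
\end{tabular}
\quad
\begin{tabular}{r|r}
\hline
$\theta$&$w_\theta$\\
\hline
$1.851176$&$0.3055968204$\\
$1.864223$&$0.6557537159$\\
$1.911210$&$0.1173616739$\\
$1.935475$&$0.5306336291$\\
$1.954980$&$0.2842993917$\\
\hline
\end{tabular}
\medskip
\caption{The triangles, the angles and their weights.}
\end{table}

\end{document}
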